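\documentclass[11pt]{amsart}

\usepackage{enumerate,url,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ar}{\mathscr{A}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Ho}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\onto}{\xrightarrow{\textnormal{\tiny onto}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
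\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\loc}{loc}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Smoothing Sobolev homeomorphisms one disk at a time]{Smoothing Sobolev homeomorphisms \\ one disk at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Iwaniec, Kovalev and Onninen that a planar $\W^{1,2}_{\loc}$-homeomorphism is a limit of diffeomorphisms in the Royden norm, with the same boundary values and no increase of energy. It rests on an explicit formula that adjusts a harmonic replacement so as to keep the smoothness already attained.
\end{abstract}

\maketitle

\section{Introduction}

A Sobolev function can be made smooth by mollifying it in one small disk after another, because each step keeps the smoothness gained before. For homeomorphisms this procedure breaks down: mollification may destroy injectivity, which deformations in nonlinear elasticity are required to have. This difficulty lies behind a question of J.~M.~Ball and L.~C.~Evans.

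\begin{question}\cite{Ba}
Is every invertible mapping in $\W^{1,p}(\Omega,\R^n)$ a strong limit of invertible piecewise affine mappings?
\end{question}

It is enough to approximate by diffeomorphisms, as these can be triangulated~\cite{IO3}. For planar homeomorphisms and $p=2$ this was achieved by Iwaniec, Kovalev and Onninen~\cite[Theorem~1.1]{IKO}, and our purpose is to give a simpler proof of their result. It is stated in terms of the Royden algebras $\Ar(\Omega)$ and $\Ar_\circ(\Omega)$, recalled in Section~\ref{secback}, and of the Dirichlet energy
\[
\E_X[h]=\int_X\abs{Dh}^2,\qquad \E[h]=\E_\Omega[h],
\]
in which matrices carry the Hilbert--Schmidt norm.

\begin{theorem}[Iwaniec--Kovalev--Onninen]\label{thmmain}
Suppose that $\Omega,\Omega^*\subset\C$ are domains, $h\colon\Omega\onto\Omega^*$ is a homeomorphism in $\W^{1,2}_{\loc}(\Omega,\C)$, and $\epsilon>0$. Then some $\CC^\infty$-diffeomorphism $H\colon\Omega\onto\Omega^*$ satisfies
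\begin{enumerate}[(i)]
\item $H-h\in\Ar_\circ(\Omega)$;
\item $\norm{H-h}_{\Ar(\Omega)}\le\epsilon$;
\item $\E[H]\le\E[h]$.
\end{enumerate}
\end{theorem}

The domains are arbitrary, and the energy of $h$ may be infinite.

The proof in~\cite{IKO} cuts $\Omega^*$ into squares and modifies $h$ five times. There are three rounds of harmonic replacement: over the squares, over lenses around their edges, and over disks around their vertices. Two further rounds smooth the mapping along the curves where the pieces meet. These need a quantitative version of a construction of Munkres~\cite{Mu}, which is proved for segments and then transferred to circles, arcs and Jordan curves. The extension to $1<p<\infty$ in~\cite{IKO2} has the same five steps. Hencl and Pratelli~\cite{HP} settled $p=1$ by a longer, piecewise affine construction, followed by the smoothing theorem of~\cite{MP}. Their method is developed further in~\cite{Ca,DP}; see the survey~\cite{He}. A solution in dimension three has recently been announced~\cite{OA}.

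We return instead to the disk-by-disk procedure. Let $f$ be a Sobolev homeomorphism, and let $P$ be its harmonic replacement in the preimage of a disk, say the unit disk. In that preimage we use the mapping
\begin{equation}\label{formula}
g=f+\exp\Big(-\frac{\tau\chi}{1-\abs{f}^2}\Big)\,(P-f),
\end{equation}
where $\tau>0$ is small and $\chi\ge0$ is a cutoff function supported where $f$ is already a diffeomorphism. At boundary points with $\chi>0$ it joins $f$ to infinite order. Its differential stays within $O(\tau)$ of the segment from $Df$ to $DP$, and this will make it injective. Thus $g$ is a diffeomorphism over the new disk, and the earlier smoothness is kept on any prescribed compact set. The disks may therefore overlap in any manner. No edges or vertices remain to be treated, and no smoothing theorem for piecewise smooth mappings is needed.

Several ideas are taken from~\cite{IKO}: harmonic replacement over convex subsets of the target, the use of its boundary regularity, the passage from weak to strong convergence, and the energy gap that yields~(iii). Iwaniec and Onninen~\cite{IO1,IO2} used successive replacements in overlapping cells to turn monotone mappings into homeomorphisms. Interpolation between two mappings that agree on a hypersurface is also a known device; see~\cite{Mu}, \cite[\S5]{IKO} and~\cite[Lemma~3.1]{CDV}. What we add is the interpolation~\eqref{formula} and the reduction of the theorem to its repeated use.

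\section{Background}\label{secback}

The Royden algebra $\Ar(\Omega)$ is the Banach space of bounded, uniformly continuous functions $w\colon\Omega\to\C$ of finite energy, normed by
\[
\norm{w}_{\Ar(\Omega)}=\sup_\Omega\abs{w}+\norm{Dw}_{\LL^2(\Omega)}.
\]
Its subspace $\Ar_\circ(\Omega)$ is the closure of $\CC^\infty_\circ(\Omega)$. By mollification, this subspace contains all continuous $\W^{1,2}$-functions with compact support. ``Smooth'' will always mean $\CC^\infty$. We use without comment that the differentials of two Sobolev functions agree almost everywhere on the set where the functions agree.

We quote three classical facts about a bounded Jordan domain $\U$.

\begin{enumerate}[(A)]
\item \emph{The Rad\'o--Kneser--Choquet theorem.} A homeomorphism of $\partial\U$ onto the boundary of an open disk $\B$ has a unique continuous extension to $\overline\U$ that is harmonic in $\U$, and this extension maps $\U$ diffeomorphically onto $\B$. See~\cite[pp.~20, 29]{Du} when $\U$ is a disk; a conformal map and Carath\'eodory's theorem give the general case.
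\item \emph{Kellogg's theorem.} If $u\in\CC(\overline\U)$ is harmonic in $\U$ and has smooth values on a smooth open arc of $\partial\U$, then $u$ is smooth up to that arc~\cite[\S6.4]{GT}.
\item \emph{Hopf's lemma.} If, moreover, $u$ is real and $u<u(z)$ in $\U$ for some point $z$ of that arc, then the outer normal derivative of $u$ at $z$ is positive~\cite[Lemma~3.4]{GT}.
\end{enumerate}

Let $\Ho$ denote the class of homeomorphisms $\Omega\onto\Omega^*$ in $\W^{1,2}_{\loc}(\Omega,\C)$. If $f\in\Ho$ and $\B\Subset\Omega^*$ is an open disk, then $\U=f^{-1}(\B)\Subset\Omega$ is a Jordan domain. The \emph{harmonic replacement of $f$ over $\B$} is the continuous mapping $P$ that is harmonic in $\U$ and equals $f$ in $\Omega\setminus\U$. By~(A) it is a homeomorphism of $\Omega$ onto $\Omega^*$. The next statement is standard; we include the proof because $\partial\U$ may be very irregular.

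\begin{proposition}[Dirichlet's principle]\label{prdir}
Let $f$, $\U$ and $P$ be as above.
\begin{enumerate}[(a)]
\item If $w\in\CC(\Omega)$ vanishes outside $\U$ and $w|_\U\in\W^{1,2}(\U)$, then $w\in\Ar_\circ(\Omega)$.
\item We have $f-P\in\Ar_\circ(\Omega)$, so that $P\in\Ho$, and
\begin{equation}\label{pyth}
\E_\U[f]=\E_\U[P]+\E_\U[f-P].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $t>0$ let $w_t$ be obtained by applying $x\mapsto(\abs x-t)_+\sgn x$ to the real and imaginary parts of $w$. This function has compact support in $\U$, so it belongs to $\Ar_\circ(\Omega)$. As $t\to0$ we have $w_t\to w$ uniformly and $Dw_t\to Dw$ in $\LL^2(\U)$, which proves~(a).

Now truncate $w=f-P\in\W^{1,2}_{\loc}(\U)$ in the same way. Since $P$ is harmonic, $\int_\U\langle DP,Dw_t\rangle=0$. Hence
\[
\E_\U[w_t]=\int_\U\langle Dw,Dw_t\rangle=\int_\U\langle Df,Dw_t\rangle ,
\]
and $\E_\U[w_t]\le\E_\U[f]$ by the Cauchy--Schwarz inequality. Letting $t\to0$ we find first that $\E_\U[w]<\infty$, so that (a) applies, and then that $\int_\U\langle DP,Dw\rangle=0$, which is~\eqref{pyth}.
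\end{proof}

\section{Smoothing disk by disk, Theorem~\ref{thmmain}}\label{secmain}

\begin{definition}
A mapping $f\in\Ho$ is \emph{regular over} a set $K\subset\Omega^*$ if it is smooth, with nonzero Jacobian, in a neighborhood of $f^{-1}(K)$.
\end{definition}

The following proposition records what formula~\eqref{formula} does. It is proved in Section~\ref{secaux}.

\begin{proposition}[Smooth replacement]\label{prkey}
Let $f\in\Ho$ be regular over a compact set $K\subset\Omega^*$, possibly empty. Let $\B\Subset\Omega^*$ be an open disk, $\U=f^{-1}(\B)$, and $\delta>0$. Then there is $g\in\Ho$, regular over $K\cup\B$, such that
\[
g=f\ \text{ in }\Omega\setminus\U\qquad\text{and}\qquad\E_\U[g]\le\E_\U[f]+\delta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We first smooth over a compact set and then exhaust the target.

\smallskip
{\bf Step 1.} \emph{Let $f\in\Ho$ be regular over a compact set $K$, and let $L\subset V\Subset\Omega^*$ with $L$ compact and $V$ open. Then there are mappings $g\in\Ho$, regular over $K\cup L$ and equal to $f$ outside $X=f^{-1}(V)$, with $\norm{g-f}_{\Ar(\Omega)}$ arbitrarily small.}

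\smallskip
Tile the plane by closed squares of side $r$ centered at the points $(ar,br)$, $a,b\in\mathbb Z$. Let $\Q_1,\dots,\Q_n$ be those that meet $L$, and let $\B_i\supset\Q_i$ be the concentric open disks of radius $r$. For small $r$ all these disks lie in $V$. The parities of $a$ and $b$ divide them into four classes, each consisting of disjoint disks, and we number them class by class.

Starting from $f$, apply Proposition~\ref{prkey} for $i=1,\dots,n$ in turn, with the disk $\B_i$, the compact set $K\cup\Q_1\cup\dots\cup\Q_{i-1}$, and $\delta=r/n$. The result $g_r\in\Ho$ is regular over $K\cup L$. The $i$th application moves the image of a point only if that image lies in $\B_i$, and then leaves it in $\B_i$. In particular each image moves at most once per class. Consequently $g_r=f$ outside $X$, and
\[
\abs{g_r-f}\le8r,\qquad\E_X[g_r]\le\E_X[f]+r<\infty .
\]
These two bounds imply that $Dg_r\to Df$ weakly in $\LL^2(X)$ as $r\to0$. Therefore
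\[
\E[g_r-f]=\E_X[g_r]-\E_X[f]-2\int_X\langle Df,Dg_r-Df\rangle\le r+o(1),
\]
and we take $g=g_r$ with $r$ small.

\smallskip
{\bf Step 2.} We prove (i) and (ii), assuming as we may that $\epsilon\le1$. Cover $\Omega^*$ by nonempty compact sets $L_1,L_2,\dots$ having open neighborhoods $V_j\Subset\Omega^*$ that form a locally finite family in $\Omega^*$. The function $d(y)=\min\{1,\dist(y,\C\setminus\Omega^*)\}$ is $1$-Lipschitz and is positive exactly on $\Omega^*$. Starting from $h_0=h$, Step~1 provides mappings $h_j\in\Ho$, regular over $L_1\cup\dots\cup L_j$, such that
\begin{equation}\label{induct}
h_j=h_{j-1}\ \text{ outside }h_{j-1}^{-1}(V_j),\qquad
\norm{h_j-h_{j-1}}_{\Ar(\Omega)}\le2^{-j}\epsilon\,\inf_{V_j}d .
\end{equation}
The differences have compact support, so $H=\lim h_j$ satisfies (i) and~(ii). Moreover $d\circ h_j\ge(1-2^{-j})\,d\circ h_{j-1}$ by~\eqref{induct}. Since $\prod_{j\ge1}(1-2^{-j})>0$, it follows that $H(\Omega)\subset\Omega^*$.

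Also by~\eqref{induct}, $h_j^{-1}=h_{j-1}^{-1}$ outside $V_j$. An open set $W\Subset\Omega^*$ meets only finitely many $V_j$. Hence, for large $j$, the mapping $h_j$ is regular over $W$ and $h_j^{-1}|_W$ does not depend on $j$. The limit $F=\lim h_j^{-1}\colon\Omega^*\to\Omega$ is thus a local diffeomorphism. Taking for $W$ a neighborhood of $y\in\Omega^*$, or of $H(z)$, we obtain
\[
H(F(y))=\lim h_j(F(y))=y,\qquad F(H(z))=\lim F(h_j(z))=z .
\]
So $H=F^{-1}$ is a diffeomorphism of $\Omega$ onto $\Omega^*$.

\smallskip
\textsf{Finite energy case.} It remains to secure (iii) when $\E[h]<\infty$. If $h$ is harmonic, it equals all its harmonic replacements, so it is a diffeomorphism by~(A) and we take $H=h$. Otherwise there is a point $z_\circ$ in no neighborhood of which $h$ is harmonic. Let $P$ be the harmonic replacement of $h$ over a disk $\B$ centered at $h(z_\circ)$. By~\eqref{pyth} the number $\gamma=\E[h]^{1/2}-\E[P]^{1/2}$ is positive, and
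\[
\norm{P-h}_{\Ar(\Omega)}\le\diam\B+\E_{h^{-1}(\B)}[h]^{1/2}\le\epsilon/2
\]
if $\B$ is small. Apply Step~2 to $P\in h+\Ar_\circ(\Omega)$, with $\min\{\epsilon/2,\gamma\}$ in place of $\epsilon$. By the triangle inequality the resulting diffeomorphism satisfies (i)--(iii).
\end{proof}

\section{The smooth replacement, Proposition~\ref{prkey}}\label{secaux}

\begin{proof}[Proof of Proposition~\ref{prkey}]
After a similarity of the target, $\B$ is the unit disk. Put $\rho=1-\abs f^2$, so that $\U=\{\rho>0\}$ and $\partial\U=\{\rho=0\}$. Let $G\supset f^{-1}(K)$ be an open subset of $\Omega$ in which $f$ is smooth with nonzero Jacobian. Choose $\chi\in\CC^\infty_\circ(G)$, extended by zero, with $\chi\ge0$ everywhere and $\chi>0$ on $f^{-1}(K)$.

Let $P$ be the harmonic replacement of $f$ over $\B$, considered on $\overline\U$ only. On $G\cap\partial\U$ we have $\nabla\rho\ne0$, so this part of the boundary is smooth. By~(B), $P$ is smooth on $G\cap\overline\U$. Since $P-f$ vanishes on $\partial\U$, and $\rho$ serves as a local coordinate along $G\cap\partial\U$, we can write
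\[
P-f=\rho\,q\qquad\text{with $q$ smooth on }G\cap\overline\U .
\]
For $0<\tau\le1$ define $g_\tau=f$ in $\Omega\setminus\U$ and
\[
g_\tau=f+e^{-s}(P-f)\quad\text{in }\U,\qquad\text{where } s=\tau\chi/\rho .
\]
This mapping is continuous in $\Omega$ because $0<e^{-s}\le1$ and $P=f$ on $\partial\U$. It takes $\U$ into $\B$ because $\B$ is convex. We show that $g=g_\tau$ has the required properties when $\tau$ is small.

\smallskip
{\bf Smoothness.} The set $S=\overline\U\cap\supp\chi$ is a compact subset of $G$. The mapping $g_\tau$ is smooth in $G\cap\U$ and equals $P$ in $\U\setminus S$, so it is smooth in $\U$. Near a point of $f^{-1}(K)\cap\partial\U$ we have $\chi>0$. There the zero extension of $e^{-\tau\chi/\rho}$ is smooth and vanishes to infinite order on $\partial\U$. Hence $g_\tau$ is smooth near every point of $f^{-1}(K)\setminus\U$, and $Dg_\tau=Df$ is invertible at such a point.

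\smallskip
{\bf Energy.} In $G\cap\U$ we have $s(P-f)=\tau\chi q$, and differentiation gives
\[
(P-f)\otimes\nabla s=\tau D(\chi q)-s\,(DP-Df).
\]
Substituting this into $Dg_\tau=Df+e^{-s}(DP-Df)-e^{-s}(P-f)\otimes\nabla s$ yields the identity on which the proof rests:
\begin{equation}\label{key}
Dg_\tau=(1-\lambda)\,Df+\lambda\,DP-\tau e^{-s}D(\chi q),\qquad\lambda=(1+s)e^{-s}\in[0,1].
\end{equation}
The matrices $Df$, $DP$ and $D(\chi q)$ are continuous on $S$ and do not depend on $\tau$. Thus on $S\cap\U$ the differentials $Dg_\tau$ are uniformly bounded, and they converge pointwise to $DP$ as $\tau\to0$. In the rest of $\U$ they equal $DP$. It follows that $g_\tau\in\W^{1,2}_{\loc}(\Omega,\C)$, by Proposition~\ref{prdir}(a) applied to $g_\tau-f$, and that
\[
\lim_{\tau\to0}\E_\U[g_\tau]=\E_\U[P]\le\E_\U[f].
\]

\smallskip
{\bf Invertibility.} We claim that $Dg_\tau$ is invertible throughout $\U$ for all small $\tau$. If not, $Dg_{\tau_k}(z_k)$ is singular for some $\tau_k\to0$ and $z_k\in\U$. By~(A), $z_k\in S$. Along a subsequence, $z_k\to z\in S$ and the corresponding values of $\lambda$ tend to some $\lambda_\circ\in[0,1]$. By~\eqref{key} the matrix
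\[
M=(1-\lambda_\circ)\,Df(z)+\lambda_\circ\,DP(z)
\]
is singular. If $z\in\U$, then $\rho(z)>0$, so $\lambda_\circ=1$ and $M=DP(z)$, contrary to~(A).

Suppose then that $z\in\partial\U$. Let $T$ and $N$ be a unit tangent and the outer unit normal to $\partial\U$ at $z$, and put $\zeta=f(z)\in\partial\B$. Since $P=f$ along $\partial\U$, the vector $MT=Df(z)T$ is nonzero and orthogonal to $\zeta$. On the other hand,
\begin{equation}\label{normal}
\langle Df(z)N,\zeta\rangle=\tfrac12\abs{\nabla\rho(z)}>0\qquad\text{and}\qquad\langle DP(z)N,\zeta\rangle>0 .
\end{equation}
The second inequality is (C) for the harmonic function $\langle P,\zeta\rangle$, which is less than $1$ in $\U$ and equals $1$ at $z$. Hence $\langle MN,\zeta\rangle>0$, so $MT$ and $MN$ are linearly independent. This contradiction proves the claim.

For small $\tau$, then, $g_\tau\colon\U\to\B$ is a local diffeomorphism. It is proper, being continuous on $\overline\U$ with $g_\tau(\partial\U)=\partial\B$. So it is a covering of the disk by a connected set, hence a diffeomorphism. Therefore $g_\tau\colon\Omega\to\Omega^*$ is a continuous bijection between planar domains, and thus a homeomorphism. It is regular over $K\cup\B$, since the preimage of this set is $f^{-1}(K)\cup\U$.
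\end{proof}

\begin{remark}
The shape of the weight $e^{-s}$ matters. With an ordinary cutoff $\eta(\rho/\tau)$ in its place, where $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$, the coefficient $\lambda$ in~\eqref{key} would be the derivative of $x\eta(x)$ at $x=\rho/\tau$. This derivative vanishes near $0$ and has mean value $1$ on $[0,1]$, so it exceeds $1$ somewhere. The differential would then overshoot $DP$, and the Jacobian could change sign.
\end{remark}

\section{Concluding remarks}

The construction makes little use of the linearity of the Laplace equation. For $1<p<\infty$, the coordinatewise $p$-harmonic replacement minimizes the corresponding energy, is a diffeomorphism, and is smooth with nonzero Jacobian up to $G\cap\partial\U$. These facts rest on~\cite{AS} and are collected in~\cite[\S2]{IKO2}; the last one gives the second inequality in~\eqref{normal}. With them, and with the uniform convexity of $\LL^p$ at the end of Step~1, Sections~\ref{secmain} and~\ref{secaux} can also take the place of the five steps in~\cite{IKO2}. For $p=1$, weak convergence together with convergence of the norms no longer implies strong convergence.

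\begin{question}
Is there a replacement over a single disk whose iteration gives the $\W^{1,1}$-approximation theorem of Hencl and Pratelli?
\end{question}

\end{document}
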